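# Necessary and sufficient conditions in the functional central limit theorem for infinitely divisible processes generated by conservative flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study partial sums of a stationary infinitely divisible process generated by a pointwise dual ergodic map with an infinite invariant measure. Suppose that the kernel is square integrable, has nonzero mean, and is supported by a Darling–Kac set, or by a set from a larger class that every such map possesses. We prove that a scaling limit exists if and only if the return sequence is regularly varying, with any exponent $\beta\in[0,1]$, and the random measure is attracted to a stable law, with any index $\alpha\in(0,2]$ and any skewness. The limit is always a Mittag-Leffler fractional stable motion. For strictly stable random measures we reach the optimal integrability condition on the kernel. For symmetric random measures and nonnegative integrable kernels with arbitrary support we give an exact criterion. It always holds in the Cauchy case. For every other symmetric stable law and $0<\beta<1$, a generic indicator kernel admits no limit theorem.

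## 1. Introduction

Given a stationary sequence $X_1,X_2,\ldots$, one would like to know when there are constants $c_n>0$ and deterministic functions $h_n$ such that

$$
\Big(\frac1{c_n}\sum_{k=1}^{\lfloor nt\rfloor}X_k-h_n(t),\ t\ge0\Big)\Rightarrow\big(Y(t),\ t\ge 0\big) \tag{1.1}
$$

for a nondeterministic process $Y$, and which processes $Y$ occur. For independent variables the answer is classical: the marginal law must be attracted to a stable law, and $Y$ is a stable Lévy motion up to a shift. Long range dependence produces many other limits, and the known conditions are then typically only sufficient; see Samorodnitsky (2016).

We answer both questions for a class of processes of the form

$$
X_n=\int_E f\circ T^n\,dM,\qquad n=1,2,\ldots, \tag{1.2}
$$

where $T$ is a conservative ergodic map preserving an infinite measure $\mu$, and $M$ is an infinitely divisible random measure with control measure $\mu$. Owada and Samorodnitsky (2015, Theorem 5.1) proved (1.1) for such processes, with the Mittag-Leffler fractional stable motion as the limit. They assumed the following.

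- $M$ is symmetric and has no Gaussian part. Its Lévy measure has a regularly varying tail of index $-\alpha\in(-2,0)$ and obeys a power bound at the origin.
- $T$ has a Darling–Kac set $A$, and the return sequence is regularly varying with exponent $\beta\in(0,1)$. The conditional densities of the point of first entrance to $A$, given the entrance time, converge uniformly.
- $f$ is supported by $A$ and has nonzero mean. It is bounded if $\alpha=1$. If $\alpha>1$, it is square integrable, and either it is bounded or $A$ is a uniform set for $|f|$. If $\alpha<1$, its integrability is tied to the bound at the origin.

They also indicated a one-sided version for $\alpha<1$, and the limits to be expected for $\beta=0$ and $\beta=1$.

For Markov shifts and finite variance, Samorodnitsky (2016, Theorem 9.4.7) obtained a fractional Brownian limit. Bai and Tang (2023) proved joint convergence of sums and maxima for Markov shifts, and noted that the case $\alpha=2$ with infinite variance was not covered. Bai, Owada and Wang (2020) treated multiple integrals under a mixing assumption on $T$. Jung, Owada and Samorodnitsky (2017) studied kernels with mean zero, a case whose finer scaling we do not consider. We know of no converse result.

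We prove three theorems.

1. Theorem 5.1 gives the functional limit for all $0<\alpha\le2$ and $0\le\beta\le1$. It needs no symmetry, no Darling–Kac set and no assumption on the entrance laws. For $f\in L^2$ nothing is assumed about the Lévy measure at the origin, and for strictly stable $M$ it is enough that $f\in L^{\max(1,\alpha)}$.
2. Theorem 5.2 shows that the remaining assumptions on the return sequence and on $M$ are necessary for (1.1).
3. Theorem 5.3 determines, for symmetric $M$, how far the restriction on the support of $f$ can be removed.

Owada and Samorodnitsky decompose orbits at their first entrance to $A$, which is why they need control of the entrance laws. We instead compute moments of ergodic sums directly under the infinite invariant measure. The moment method goes back to Darling and Kac (1957), Bingham (1971) and Aaronson (1981). In the form used here it does not require regular variation, so it also yields the converse.

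Sections 2–4 describe the random measure, the limiting process and the map. The theorems are stated in Section 5. Section 6 contains the results on ergodic sums, and Section 7 completes the proofs. The letter $C$ denotes constants that may change from line to line.

## 2. The setup

Let $(E,\mathcal E,\mu)$ be a $\sigma$-finite measure space with $\mu(E)=\infty$, and write $\mu(f)=\int f\,d\mu$. Let $M$ be a homogeneous infinitely divisible random measure with control measure $\mu$ and *exponent* $\psi$. Thus $M$ is independently scattered and $\mathbb Ee^{i\theta M(B)}=e^{\mu(B)\psi(\theta)}$, where

$$
\psi(\theta)=i\gamma_0\theta-\frac{\sigma^2\theta^2}2+\int\Big(e^{i\theta x}-1-\frac{i\theta x}{1+x^2}\Big)\rho(dx).
$$

We call $\gamma_0$ the drift and $\sigma^2\delta_0+x^2(1+x^2)^{-1}\rho(dx)$ the Khintchine measure. Infinitely divisible laws converge weakly if and only if their drifts converge and their Khintchine measures converge weakly (Gnedenko and Kolmogorov, 1954, §19). In that case the exponents converge locally uniformly and are uniformly bounded by $C(1+\theta^2)$.

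Put

$$
\Phi(u)=\sigma^2u^2+\int\frac{u^2x^2}{1+u^2x^2}\,\rho(dx)=-\int_0^\infty e^{-y}\operatorname{Re}\psi(uy)\,dy. \tag{2.1}
$$

On $(0,\infty)$, the function $\Phi$ is nondecreasing and $\Phi(u)/u^2$ is nonincreasing.

We use the following facts from Rajput and Rosiński (1989). The integral $\int g\,dM$ exists if $g\in L^p$ has a support of finite measure and $|\psi(\theta)|\le C(1+|\theta|^p)$. It also exists if $M$ is symmetric and $\int\Phi(g)\,d\mu<\infty$. Its exponent is $\int\psi(\theta g)\,d\mu$, and its Khintchine measure has total mass $\int\Phi(g)\,d\mu$.

We say that $M$ is *attracted to an $\alpha$-stable law*, $0<\alpha\le 2$, if there are $d(w)>0$ and $\gamma(w)\in\mathbb R$ such that

$$
\psi^{(w)}(\theta):=w\,\psi\Big(\frac{\theta}{d(w)}\Big)-\frac{i\theta w\gamma(w)}{d(w)}\longrightarrow\psi_\infty(\theta)\qquad(w\to\infty), \tag{2.2}
$$

where $\psi_\infty$ is the exponent of a nondegenerate $\alpha$-stable law. Then $\operatorname{Re}\psi_\infty(\theta)=-\kappa|\theta|^\alpha$ with $\kappa>0$. This is the usual domain of attraction condition for $M(B)$. For $\alpha<2$ it means that $\rho(|x|>y)\in RV_{-\alpha}$ and that $\rho(y,\infty)/\rho(|x|>y)$ converges as $y\to\infty$. We take $\gamma=0$ if $M$ is symmetric. If $M$ is strictly stable we take $\gamma=0$ and $d(w)=w^{1/\alpha}$.

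Call $p\in[1,2]$ a *growth exponent* of $M$ if

$$
|\psi^{(w)}(\theta)|\le C(1+|\theta|^p)\quad\text{for all }\theta\text{ and all large }w. \tag{2.3}
$$

This holds in each of the following cases.

- **(G1)** $p=2$, with no further assumption.
- **(G2)** $\alpha<p<2$, $p\ge1$, $\sigma=0$ and $\int_{|x|\le1}|x|^p\rho(dx)<\infty$.
- **(G3)** $M$ is strictly $\alpha$-stable and $p=\max(1,\alpha)$.

Case (G1) follows from (2.2), and in case (G3) we have $\psi^{(w)}=\psi$. For (G2), let $\rho^{(w)}$ be the Lévy measure of $\psi^{(w)}$. By (2.2), the drift of $\psi^{(w)}$ and $\rho^{(w)}(|x|>1)$ are bounded. By Karamata's theorem, so is $\int_{|x|\le1}|x|^p\rho^{(w)}(dx)$. Now use $|e^{iz}-1-iz|\le2|z|^p$.

## 3. The limiting process

For $0<\beta<1$, let $M_\beta$ be the Mittag-Leffler process, the inverse of the subordinator with Laplace exponent $\lambda^\beta$. Let $M_1(t)=t$ and $M_0(t)=\mathbf e\,\mathbf 1\{t>0\}$, where $\mathbf e$ always denotes a standard exponential variable. These processes are defined on $(\Omega',P')$.

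For $0\le\beta\le1$, let $U_\beta$ be the measure on $[0,\infty)$ with Laplace transform $\lambda^{-\beta}$. Thus $U_0=\delta_0$ and $U_{1-\beta}*U_\beta=\mathrm{Leb}$. Let $\Lambda$ be a homogeneous random measure on $\Omega'\times[0,\infty)$ with control measure $P'\times U_{1-\beta}$ and exponent $\psi_\infty$. Define

$$
Y_{\alpha,\beta}(t)=\int_{\Omega'\times[0,\infty)}M_\beta\big((t-x)_+,\omega'\big)\,d\Lambda(\omega',x),\qquad t\ge0. \tag{3.1}
$$

The integrand is square integrable and has a support of finite measure, so the integral exists.

For symmetric $\psi_\infty$, $\alpha<2$ and $0<\beta<1$, this is a constant multiple of the process of Owada and Samorodnitsky (2015). For $\alpha=2$ it is a fractional Brownian motion of index $(1+\beta)/2$, possibly with a linear drift. For $\beta=0$ it is an $\alpha$-stable Lévy motion, and for $\beta=1$ it is a random straight line. We write $H=\beta+(1-\beta)/\alpha$.

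For measures $V,U$ on $[0,\infty)$, set

$$
m_{V,U}(t_1,\ldots,t_k)=\sum_{\pi}\int\mathbf 1\{x_1+\cdots+x_j\le t_{\pi(j)},\ 1\le j\le k\}\,V(dx_1)U(dx_2)\cdots U(dx_k),
$$

where $\pi$ runs over the permutations of $\{1,\ldots,k\}$. For $t_j>0$ we have $\mathbb E'\prod_jM_\beta(t_j)=m_{U_\beta,U_\beta}(t_1,\ldots,t_k)$. This is immediate for $\beta=0$ and $\beta=1$. Otherwise it follows from the independence of the increments of the subordinator, whose potential measure is $U_\beta$; see Bingham (1971). Therefore

$$
\int\mathbb E'\prod_{j=1}^kM_\beta\big((t_j-x)_+\big)\,U_{1-\beta}(dx)=m_{\mathrm{Leb},U_\beta}(t_1,\ldots,t_k). \tag{3.2}
$$

## 4. Some ergodic theory

Our reference for this section is Aaronson (1997). Let $T$ be conservative, ergodic and measure preserving. Its dual operator $\widehat T$ is defined by $\int\widehat Tg\cdot h\,d\mu=\int g\cdot h\circ T\,d\mu$. Write

$$
S_ng=\sum_{k=1}^ng\circ T^k,\qquad \widehat S_ng=\sum_{k=1}^n\widehat T^kg .
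$$

**Throughout the paper $T$ is pointwise dual ergodic.** That is, there is a *return sequence* $a_n\to\infty$ such that $a_n^{-1}\widehat S_ng\to\mu(g)$ a.e. for every $g\in L^1$. We may take $0=a_0<a_1\le a_2\le\cdots$. A set $A$ with $0<\mu(A)<\infty$ is a Darling–Kac set if this convergence for $g=\mathbf 1_A$ is uniform a.e. on $A$.

Let $\varphi_A=\inf\{k\ge1:T^kx\in A\}$. Decomposing according to the last visit to $A$ gives

$$
w_n(A):=\mu(\varphi_A\le n)=\sum_{j=0}^{n-1}\mu\big(A\cap\{\varphi_A>j\}\big). \tag{4.1}
$$

If $\mu(A)>0$, then $w_n(A)\to\infty$. We call a set $A$ with $0<\mu(A)<\infty$ *admissible* if, for some $C$ and all $n$,

$$
\widehat S_n\mathbf 1_A\le Ca_n\ \text{ a.e. on }A,\qquad w_n(A)\le Cn/a_n. \tag{4.2}
$$

The next lemma collects standard arguments. Part (a) follows Section 3.8 of Aaronson (1997), and (b) is the construction of "limited sets" in Aaronson and Zweimüller (2014).

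**Lemma 4.1.**

(a) *Darling–Kac sets are admissible. Every set $B$ with $0<\mu(B)<\infty$ has admissible subsets of measure arbitrarily close to $\mu(B)$.*

(b) *There is an admissible set $A_0$ with $\limsup_n\operatorname{ess\,sup}_{A_0}a_n^{-1}\widehat S_n\mathbf 1_{A_0}\le\mu(A_0)$.*

(c) *We have $a_n=o(n)$, and $a_{mn}\le Cma_n$ for all $m,n$.*

*Proof.* (a) By Egorov's theorem it suffices to show that a set $A\subset B$ of positive measure is admissible if $a_n^{-1}\widehat S_n\mathbf 1_B\to\mu(B)$ uniformly on $A$. The first bound in (4.2) follows from $\widehat S_n\mathbf 1_A\le\min(n,\widehat S_n\mathbf 1_B)$.

For fixed $m$, the sets $T^{-k}(A\cap\{\varphi_A>m-k\})$, $1\le k\le m$, are disjoint. Intersecting them with $B$ gives

$$
\sum_{k=1}^m\int_{A\cap\{\varphi_A>m-k\}}\widehat T^k\mathbf 1_B\,d\mu\le\mu(B).
$$

Sum over $m\le2n$ and keep the terms with $k\le n$ and $m-k<n$. By (4.1), for large $n$ we obtain $\frac12a_n\mu(B)w_n(A)\le2n\mu(B)$.

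(b) By Egorov's theorem, choose sets $B_0\supset B_1\supset\cdots$ of finite measure such that $A_0=\bigcap_iB_i$ has positive measure and $a_n^{-1}\widehat S_n\mathbf 1_{B_i}\to\mu(B_i)$ uniformly on $B_{i+1}$. The set $A_0$ is admissible by the proof of (a). The upper limit in (b) is at most $\mu(B_i)$ for every $i$.

(c) For admissible $A$ we have $\int(S_n\mathbf 1_A)^2d\mu\le n\mu(A)+2n\int_A\widehat S_n\mathbf 1_A\,d\mu\le Cna_n$. The Cauchy–Schwarz inequality gives $(n\mu(A))^2\le Cna_nw_n(A)$. Thus $a_n\asymp n/w_n(A)$, and both claims follow from $w_n(A)\uparrow\infty$. ∎

We normalize by

$$
\hat a(s)=\sum_{k\ge1}e^{-sk}(a_k-a_{k-1}),\qquad\hat a_n=\hat a(1/n),\qquad b_n=n/\hat a_n .
$$

By Lemma 4.1(c), $\hat a_n\asymp a_n$ and $b_n\to\infty$. Moreover, the measures $\hat a_n^{-1}\sum_k(a_k-a_{k-1})\delta_{k/n}$ give mass at most $C(1+t)$ to $[0,t]$. Hence every subsequence has a further subsequence along which

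$$
\frac{\hat a(\lambda/n)}{\hat a_n}\to u(\lambda)=\int_{[0,\infty)}e^{-\lambda x}\,U(dx)\qquad\text{locally uniformly in }\lambda>0, \tag{4.3}
$$

for some measure $U$ with $u(1)=1$. In particular, $b_{n+1}/b_n\to1$.

By Karamata's Tauberian theorem, $(a_n)$ is regularly varying if and only if all the limits $U$ coincide. In that case the exponent $\beta$ lies in $[0,1]$, $U=U_\beta$, and $\hat a_n\sim\Gamma(1+\beta)a_n$.

## 5. Central limit theorems and their converse

When (2.2) holds, we put $c_n=\hat a_n\,d(b_n)$ and

$$
Z_n(t)=\frac1{c_n}\sum_{k=1}^{\lfloor nt\rfloor}\big(X_k-\gamma(b_n)\mu(f)\big),\qquad t\ge0. \tag{5.1}
$$

**Theorem 5.1.** *Let $(a_n)\in RV_\beta$, $0\le\beta\le1$. Let $M$ be attracted to an $\alpha$-stable law, $0<\alpha\le2$, and let $p$ be a growth exponent of $M$. If $f\in L^p$ is supported by an admissible set, then*

$$
Z_n\Rightarrow\mu(f)\,Y_{\alpha,\beta} \tag{5.2}
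$$

*in finite-dimensional distributions. If $\beta>0$ or $\alpha=2$, the limit has a continuous version and (5.2) holds in $D[0,\infty)$ with the $J_1$ topology. If $\beta=0$ and $\alpha<2$, then (5.2) holds in the $M_1$ topology, and it fails in the $J_1$ topology when $\mu(f)\ne0$.*

The next theorem makes no assumption of regular variation.

**Theorem 5.2.** *Let $M$ be any homogeneous infinitely divisible random measure. Let $f\in L^2$ be supported by an admissible set, with $\mu(f)\ne0$. The following are equivalent.*

(i) *For some $c_n>0$ and $h_n$, (1.1) holds in finite-dimensional distributions with a nondeterministic limit.*

(ii) *$(a_n)\in RV_\beta$ for some $\beta\in[0,1]$, and $M$ is attracted to an $\alpha$-stable law for some $\alpha\in(0,2]$.*

*Every limit in (i) is, in law, a constant multiple of $Y_{\alpha,\beta}$ plus a deterministic function.*

Finally, we allow kernels with arbitrary support. The sets of finite measure, modulo null sets, form a complete metric space under the distance $\mu(B\triangle B')$.

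**Theorem 5.3.** *Let $(a_n)\in RV_\beta$, $0\le\beta\le1$, and let $M$ be symmetric and attracted to an $\alpha$-stable law. Let $f\in L^1$ satisfy $\int\Phi(f)\,d\mu<\infty$.*

(a) *If*

$$
\limsup_{n\to\infty}\int\Phi\Big(\frac{S_n|f|}{c_n}\Big)d\mu\le\kappa\,\mu(|f|)^\alpha\,\frac{\Gamma(1+\alpha)^2}{\Gamma(2+(\alpha-1)\beta)}, \tag{5.3}
$$

*then (5.2) holds in finite-dimensional distributions and in the topology given by Theorem 5.1. If $f\ge0$, then (5.3) is necessary, even for $Z_n(1)\Rightarrow\mu(f)Y_{\alpha,\beta}(1)$.*

(b) *If $M$ is symmetric $1$-stable, then (5.2) holds for every $f\in L^1$.*

(c) *If $M$ is symmetric $\alpha$-stable with $\alpha\ne1$, and $0<\beta<1$, then there is a residual family of sets $B$ of finite measure such that statement (i) of Theorem 5.2 fails for $f=\mathbf 1_B$.*

**Remark 5.4.** Theorem 5.1 contains the theorem of Owada and Samorodnitsky (2015), up to the choice of a multiplicative constant in $c_n$. Their kernels are covered by (G1) when $\alpha\ge1$, and by (G1) or (G2) when $\alpha<1$.

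The exponent in (G3) cannot be lowered. For $\alpha\ge1$, the process (1.2) exists only if $f\in L^\alpha$. If $\alpha<1$, $f\ge0$ and $\mu(f)=\infty$, comparison with $\min(f,K)$ shows that the scale parameter of $c_n^{-1}\sum_{k\le n}X_k$ tends to infinity.

**Example 5.5.** Let $T$ be the shift on the path space of an irreducible null recurrent Markov chain on a countable set. Then $A=\{x_0=0\}$ is a Darling–Kac set, and $a_n$ is asymptotically proportional to $\sum_{k\le n}P^k(0,0)$. For $f=\mathbf 1_A$, a scaling limit therefore exists exactly when this truncated Green function is regularly varying and $M$ is attracted to a stable law.

Suppose in addition that the chain is a random walk on $\mathbb Z$ or $\mathbb Z^2$, that $(a_n)$ is regularly varying, and that $M$ is symmetric $\alpha$-stable with $\alpha\ge1$. Let $f=F(x_0)$ with $F\in\ell^1$, and normalize $\mu(A)=1$. Translation invariance and Minkowski's inequality give $\|S_n|f|\|_\alpha\le\mu(|f|)\|S_n\mathbf 1_A\|_\alpha$. Since (5.3) holds for $\mathbf 1_A$, it holds for $f$. Thus (5.2) is true for every summable $F$.

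**Example 5.6.** Let $(a_n)\in RV_\beta$, let $M$ be symmetric $\alpha$-stable with $\alpha<1$, and let $A$ be admissible. Suppose that $f\in L^1$ and $|f|\le F(\varphi_A)$ outside $A$, where $F$ is nonincreasing and $F(\varphi_A)\in L^\alpha$. For interval maps with indifferent fixed points, this allows kernels whose support reaches those points.

On $\{\varphi_A>2n\}$ we have $S_n|f|\le nF(\varphi_A)\circ T^n$, so this set contributes $O(b_n^{\alpha-1})=o(1)$ to the integral in (5.3). The set $\{\varphi_A\le2n\}$ has measure $O(b_n)$. On it, the values of $S_n|f|/\hat a_n$ outside $[1/K,K]$ contribute $O(K^{-\alpha}+K^{\alpha-1})$. Proposition 6.3(a) below handles the remaining values, and (5.3) follows.

## 6. Distributional results in ergodic theory

In this section $(a_n)$ need not be regularly varying. Put

$$
\mu_n=\mu/b_n,\qquad\xi_n^g(t)=S_{\lfloor nt\rfloor}g/\hat a_n ,
$$

so that $\int\xi_n^g(t)\,d\mu_n=\mu(g)\lfloor nt\rfloor/n$.

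**Lemma 6.1.** *Let $A$ be admissible and $1\le p<\infty$. There is a constant $C$ such that, for all $n$ and all $g\in L^p$ supported by $A$,*

$$
\int(S_n|g|)^p\,d\mu\le Cna_n^{p-1}\|g\|_p^p .
$$

*Proof.* We may assume that $g\ge0$ and $p>1$. Let $Kg=\mathbf 1_A\sum_{k=0}^ng\circ T^k$. The inequality $(\sum_kx_k)^p\le p\sum_kx_k(\sum_{i\ge k}x_i)^{p-1}$, the invariance of $\mu$ and Hölder's inequality give

$$
\int(S_ng)^p\,d\mu\le pn\|g\|_p\|Kg\|_p^{p-1}.
$$

It remains to prove that $\|Kg\|_p\le Ca_n\|g\|_p$.

Let $\tau_j$ be the time of the $j$th return to $A$, and let $T_A$ be the induced map, which preserves $\mu|_A$. For functions on $A$, define $Ph=\mathbf 1\{\tau_m\le n\}\,h\circ T_A^m$. If $h\ge0$ and $j\le m$, then $\tau_j\circ T_A^{m-j}\le\tau_m$, so

$$
\int_APh\,d\mu\le\int_A\mathbf 1\{\tau_j\le n\}\,h\circ T_A^j\,d\mu .
$$

Summing over $1\le j\le m$ and using (4.2),

$$
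m\int_APh\,d\mu\le\int_AS_nh\,d\mu=\int_Ah\,\widehat S_n\mathbf 1_A\,d\mu\le Ca_n\int_Ah\,d\mu .
$$

Choose $m=\lceil2Ca_n\rceil$. Since $(Ph)^p=P(h^p)$, the operator $P$ has norm at most $2^{-1/p}$ on $L^p(A)$. Finally, on $A$,

$$
Kg=\sum_{j\ge0}\mathbf 1\{\tau_j\le n\}\,g\circ T_A^j\le\sum_{i\ge0}P^i\Big(\sum_{r=0}^{m-1}g\circ T_A^r\Big).
$$

Hence $\|Kg\|_p\le m(1-2^{-1/p})^{-1}\|g\|_p$. ∎

Lemma 6.1 and (4.2) show that, for $g$ supported by an admissible set $A$ and for every $L$,

$$
\sup_n\mu_n(\varphi_A\le nL)<\infty,\qquad\sup_n\int\xi_n^{|g|}(L)^p\,d\mu_n\le C\|g\|_p^p . \tag{6.1}
$$

The next proof uses the recursion from Garsia's (1965) proof of the maximal ergodic theorem.

**Lemma 6.2.** *If $g\in L^1$ and $\mu(g)=0$, then $\int\sup_{t\le L}|\xi_n^g(t)|\,d\mu_n\to0$ for every $L$.*

*Proof.* For $h\in L^1$, let $h_n^*=\max_{0\le k\le n}S_kh$. Then $h_n^*=(h+h_{n-1}^*)_+\circ T$, so

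$$
\mu(h_n^*)-\mu(h_{n-1}^*)=\int\max(h,-h_{n-1}^*)\,d\mu .
$$

If $\mu(h)>0$, then $h_n^*\to\infty$ a.e. by Hopf's ratio ergodic theorem. Dominated convergence then gives $\mu(h_n^*)/n\to\mu(h)$. Apply this to functions $h\ge\pm g$ with $\mu(h)>0$ arbitrarily small. We obtain $\int\max_{k\le n}|S_kg|\,d\mu=o(n)$, which is the claim. ∎

The following is a Darling–Kac theorem under the infinite invariant measure. For $\mathbf t=(t_1,\ldots,t_k)$, write $\xi_n^f(\mathbf t)=(\xi_n^f(t_j))_{j\le k}$.

**Proposition 6.3.** *Let $n\to\infty$ along a subsequence satisfying (4.3), and let $\mathbf t\in(0,\infty)^k$. There is a unique finite measure $Q_{\mathbf t}$ on $[0,\infty)^k\setminus\{0\}$ with the mixed moments*

$$
\int y_{j_1}\cdots y_{j_r}\,Q_{\mathbf t}(dy)=m_{\mathrm{Leb},U}(t_{j_1},\ldots,t_{j_r}),\qquad r\ge1. \tag{6.2}
$$

*Moreover,*

$$
\int F_n\big(\xi_n^f(\mathbf t)\big)\,d\mu_n\to\int F\big(\mu(f)y\big)\,Q_{\mathbf t}(dy) \tag{6.3}
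$$

*in each of the following cases.*

(a) *$f\in L^1$, and $F_n=F$ is Lipschitz with $F(0)=0$.*

(b) *$f\in L^p$, $p\ge 1$, is supported by an admissible set, the $F_n$ are continuous with $F_n(0)=0$ and $|F_n(y)|\le C(1+|y|^p)$, and $F_n\to F$ locally uniformly.*

*Proof.* Let $A=A_0$ be the set from Lemma 4.1(b). For bounded $g\ge0$ supported by $A$, put

$$
R_sg=\frac{\mathbf 1_A}{\hat a(s)}\sum_{i\ge1}e^{-si}\widehat T^ig .
$$

Summation by parts shows that, as $s\downarrow0$, we have $R_sg\to\mu(g)$ a.e. on $A$ and $\limsup\|R_s\mathbf 1_A\|_\infty\le\mu(A)$. We claim that, for $\lambda_2,\ldots,\lambda_r>0$,

$$
R_{\lambda_r/n}\cdots R_{\lambda_2/n}\mathbf 1_A\to\mu(A)^{r-1}\quad\text{boundedly a.e. on }A. \tag{6.4}
$$

The upper bound follows by iterating the bound on $\|R_s\mathbf 1_A\|_\infty$. For the lower bound, suppose that $0\le g_n\to c>0$ a.e. on $A$. By Egorov's theorem, $g_n\ge(c-\varepsilon)\mathbf 1_B$ for large $n$, where $B\subset A$ and $\mu(A\setminus B)<\varepsilon$. Hence $\liminf_nR_{\lambda/n}g_n\ge c\mu(A)$ a.e. on $A$, and (6.4) follows by induction.

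Let $m_n^{(r)}$ be the measure on $[0,\infty)^r$ which, for integers $i_j\ge1$, gives the point $(i_1,\ldots,i_r)/n$ the mass

$$
\frac1{n\,\hat a_n^{\,r-1}\mu(A)^r}\,\mu\Big(\bigcap_{j=1}^rT^{-(i_1+\cdots+i_j)}A\Big).
$$

This mass does not depend on $i_1$. By duality, the Laplace transform of $m_n^{(r)}$ equals

$$
\Big(\frac1n\sum_{i\ge1}e^{-\lambda_1i/n}\Big)\prod_{j=2}^r\frac{\hat a(\lambda_j/n)}{\hat a_n}\cdot\frac1{\mu(A)^r}\int_AR_{\lambda_r/n}\cdots R_{\lambda_2/n}\mathbf 1_A\,d\mu .
$$

By (4.3) and (6.4), it converges to $\lambda_1^{-1}\prod_{j\ge2}u(\lambda_j)$. So $m_n^{(r)}\to\mathrm{Leb}\times U^{r-1}$ vaguely.

Let $f_0=\mathbf 1_A/\mu(A)$, and expand $\int\prod_{j\le r}\xi_n^{f_0}(s_j)\,d\mu_n$ as a sum over $r$ time indices. The terms with distinct indices add up to

$$
\sum_\pi m_n^{(r)}\{x:\ x_1+\cdots+x_j\le s_{\pi(j)},\ j\le r\}.
$$

These sets are compact. Their boundaries in $[0,\infty)^r$ are null for the limit measure, because of its Lebesgue factor. The terms with only $l<r$ distinct indices add up to $O(\hat a_n^{\,l-r})$. Thus the integral converges to $m_{\mathrm{Leb},U}(s_1,\ldots,s_r)$. This limit is at most $r!\,s\,U([0,s])^{r-1}$, where $s=\max_j s_j$, so the limiting moment problem is determinate.

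By (6.1), the images of $\mu_n$ under $\xi_n^{f_0}(\mathbf t)$ have bounded mass away from the origin. Change their mass at the origin so that the total mass is a finite constant. The method of moments gives weak convergence, and we let $Q_{\mathbf t}$ be the limit with the origin removed. This proves (6.2), and (a) for $f=f_0$. Lemma 6.2 applied to $f-\mu(f)f_0$ proves (a) in general.

For (b), split $f$ into a bounded function and a function with small $L^p$ norm. Apply (6.1) to the two parts, with exponents $p+1$ and $p$ respectively. This gives

$$
\lim_{K\to\infty}\sup_n\int|\xi_n^f(\mathbf t)|^p\,\mathbf 1\{|\xi_n^f(\mathbf t)|>K\}\,d\mu_n=0 .
$$

We may therefore cut $F_n$ and $F$ off outside a large ball. For large $n$, the resulting functions are uniformly close to a single Lipschitz function vanishing at the origin. Since $\mu_n(\xi_n^f(\mathbf t)\ne0)$ is bounded, (b) follows from (a). ∎

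If $U=U_\beta$, then (3.2) identifies $Q_{\mathbf t}$. It is the image of $P'\times U_{1-\beta}$ under $(M_\beta((t_j-x)_+))_{j\le k}$, with the origin removed.

For general $U$, the measures $Q_{\mathbf t}$ become explicit after averaging over exponential times. They depend measurably on $\mathbf t$ by (6.3). Let $\widetilde Q_{s,t}$ be the image of $Q_{(s,s+t)}$ under $(y_1,y_2)\mapsto(y_1,y_2-y_1)$. This is a measure on $[0,\infty)^2$.

**Lemma 6.4.** *For $\lambda>0$ and measurable $F\ge0$,*

$$
\int_0^\infty\lambda e^{-\lambda t}\int F\,dQ_t\,dt=\frac{\mathbb EF(u(\lambda)\mathbf e)}{\lambda u(\lambda)}. \tag{6.5}
$$

*If $\lambda\ne1$, then also*

$$
\int_0^\infty\!\!\int_0^\infty\lambda e^{-\lambda s-t}\int y_1\mathbf 1\{y_2>0\}\,\widetilde Q_{s,t}(dy)\,ds\,dt=\frac{1-u(\lambda)}{\lambda-1}. \tag{6.6}
$$

*Proof.* By (6.2), both sides of (6.5) equal $r!\,u(\lambda)^{r-1}/\lambda$ when $F(y)=y^r$, $r\ge1$. These moments determine a measure on $(0,\infty)$.

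For (6.6), write $z_i=x_1+\cdots+x_i$. By (6.2) and multilinearity, for $j,l\ge1$,

$$
\int y_1^jy_2^l\,d\widetilde Q_{s,t}=j!\,l!\int\mathbf 1\{z_j\le s<z_{j+1},\ z_{j+l}\le s+t\}\,dx_1\,U(dx_2)\cdots U(dx_{j+l}).
$$

The integral of the indicator against $\lambda e^{-\lambda s-t}\,ds\,dt$ is

$$
e^{-\lambda z_j}\cdot\frac{\lambda\,(e^{-x_{j+1}}-e^{-\lambda x_{j+1}})}{\lambda-1}\cdot e^{-(z_{j+l}-z_{j+1})}.
$$

Since $u(1)=1$, the averaged measure has the moments $j!\,l!\,u(\lambda)^{j-1}(1-u(\lambda))/(\lambda-1)$. These determine its restriction to $(0,\infty)^2$. That restriction is therefore $(1-u(\lambda))/((\lambda-1)u(\lambda))$ times the law of $(u(\lambda)\mathbf e_1,\mathbf e_2)$, with $\mathbf e_1,\mathbf e_2$ independent standard exponentials. This implies (6.6). ∎

When $U=U_\beta$, scaling gives $\int y^\alpha dQ_t=t^{1+(\alpha-1)\beta}\int y^\alpha dQ_1$. Then (6.5) with $\lambda=1$ yields

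$$
\int y^\alpha\,Q_1(dy)=\frac{\Gamma(1+\alpha)}{\Gamma(2+(\alpha-1)\beta)}. \tag{6.7}
$$

## 7. Proofs of the main theorems

When (2.2) holds, let $\psi_n=\psi^{(b_n)}$. Let $\sigma_n,\rho_n,\Phi_n$ be the objects associated with $\psi_n$ in Section 2, and similarly for $\psi_\infty$. The random measure $M_n=(M-\gamma(b_n)\mu)/d(b_n)$ has control measure $\mu_n$ and exponent $\psi_n$. Writing $Z_n^f$ for the process (5.1), we have

$$
Z_n^f(t)=\int\xi_n^f(t)\,dM_n,\qquad
\mathbb E\exp\Big\{i\sum_j\theta_jZ_n^f(t_j)\Big\}=\exp\int\psi_n\Big(\sum_j\theta_j\xi_n^f(t_j)\Big)d\mu_n . \tag{7.1}
$$

We start with a maximal inequality. It rests on a fact familiar from empirical process theory (Pollard, 1990): a sum of monotone functions with random signs is controlled by the end values of the functions.

**Lemma 7.1.** *Let $W$ be a homogeneous infinitely divisible random measure with control measure $m$ and characteristics $\sigma,\rho,\Phi$. Let $0=g_0\le g_1\le\cdots\le g_N=g$ and $W_k=\int g_k\,dW$. The following hold with an absolute constant $C$.*

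(a) *If $W$ is centered, $\rho$ is carried by $[-\eta,\eta]$, $v=\sigma^2+\int x^2\rho(dx)$ and $g\in L^2\cap L^4$, then*

$$
\mathbb E\max_kW_k^4\le C\Big[\Big(v\int g^2dm\Big)^2+\eta^2v\int g^4dm\Big].
$$

(b) *If $W$ is symmetric and $0<\varepsilon\le1$, then $P(\max_k|W_k|>\varepsilon)\le C\varepsilon^{-2}\int\Phi(g)\,dm$.*

*Proof.* In (a), Jensen's inequality allows us to subtract an independent copy of $W$. So assume in both parts that $W$ is symmetric. Then $W_k=G_k+\sum_j\epsilon_jx_jg_k(s_j)$, where $(G_k)$ is the Gaussian part, $(x_j,s_j)$ are Poisson points with intensity $\rho\times m$, and the $\epsilon_j$ are independent signs. Put

$$
V_k=\sigma^2\int g_k^2\,dm+\sum_jx_j^2g_k(s_j)^2 .
$$

For $k<l$ we have $(g_l-g_k)^2\le g_l^2-g_k^2$. Hence, given the Poisson points, the fourth moment of $W_l-W_k$ is at most $3(V_l-V_k)^2$. By Theorem 1 of Móricz (1976), such a bound for all $k<l$ implies that the conditional expectation of $\max_kW_k^4$ is at most $CV_N^2$.

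Taking expectations proves (a). In (b), the probability is at most $C\varepsilon^{-2}\,\mathbb E\min(1,V_N)$, and

$$
\mathbb E\min(1,V_N)\le\sigma^2\int g^2\,dm+\iint\min(1,x^2g^2)\,d\rho\,dm\le2\int\Phi(g)\,dm .\qquad∎
$$

### Proof of Theorem 5.1

Convergence of the finite-dimensional distributions follows from (7.1), (2.2), (2.3) and Proposition 6.3(b). It remains to prove tightness on $[0,L]$. Let $A$ be an admissible set supporting $f$, and let $\|\cdot\|$ be the supremum norm on $[0,L]$.

We use two moduli. Let $\omega(x,\delta)$ be the usual modulus of continuity. Let $\omega'(x,\delta)$ be the maximum of the oscillations of $x$ on $[0,\delta]$ and on $[L-\delta,L]$, and of the distances from $x(t_2)$ to the segment between $x(t_1)$ and $x(t_3)$, over $t_1<t_2<t_3\le t_1+2\delta$. Suppose that $Z_n(0)=0$ and

$$
\lim_{\delta\to0}\limsup_nP\big(\omega(Z_n,\delta)>\varepsilon\big)=0\quad\text{for all }\varepsilon>0. \tag{7.2}
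$$

Then $(Z_n)$ is $J_1$-tight with continuous limits (Billingsley, 1999, Section 13). If $(\|Z_n\|)$ is tight and (7.2) holds with $\omega'$ in place of $\omega$, then $(Z_n)$ is $M_1$-tight (Whitt, 2002, Theorem 12.12.3). Both moduli are Lipschitz in the supremum norm, and $\omega'(x+y,\delta)\le\omega'(x,\delta)+2\omega(y,2\delta)$.

*Step 1: reduction to bounded $f$.* By (2.2), (2.3) and (2.1), for every $\varepsilon>0$ there is $C_\varepsilon$ such that, for large $n$,

$$
|\psi_n(u)|+\Phi_n(u)\le\varepsilon\mathbf 1\{u\ne0\}+C_\varepsilon|u|^p .
$$

Let $g\ge0$ be supported by $A$, and let $\|g\|_p\to0$. By (6.1) and (7.1), $Z_n^g(t)\to0$ in probability, uniformly in large $n$ and in $t\le L$. Also $\int\Phi_n(\xi_n^g(L))\,d\mu_n\to0$, uniformly in large $n$. If $\widetilde Z_n^g$ is an independent copy of $Z_n^g$, then

$$
P(\|Z_n^g\|>2\varepsilon)\,\inf_{t\le L}P(|Z_n^g(t)|\le\varepsilon)\le P(\|Z_n^g-\widetilde Z_n^g\|>\varepsilon).
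$$

By Lemma 7.1(b), the right side tends to zero. So $\|Z_n^g\|\to0$ in probability, uniformly in large $n$. Taking $g=f_\pm\mathbf 1\{|f|>K\}$ with $K$ large, we may assume from now on that $f$ is bounded.

*Step 2: decomposition.* Fix $\eta>0$. The Lévy–Itô decomposition of $M_n$ at level $\eta$ gives

$$
Z_n(t)=\gamma_{n,\eta}\,\mu(f)\frac{\lfloor nt\rfloor}n+Z_n'(t)+Z_n''(t). \tag{7.3}
$$

Here $Z_n'$ comes from the Gaussian part and the compensated jumps of size at most $\eta$. Further, $Z_n''(t)=\sum_jx_j\,\xi_n^f(t)(s_j)$, where $(x_j,s_j)$ are Poisson points with intensity $\rho_n|_{\{|x|>\eta\}}\times\mu_n$.

By (2.2), $\gamma_{n,\eta}$ is bounded in $n$, and $\rho_n$ converges weakly to $\rho_\infty$ on $\{|x|>\eta\}$. Also

$$
\sigma_n^2+\int_{|x|\le\eta}x^2\rho_n(dx)\to v(\eta):=\sigma_\infty^2+\int_{|x|\le\eta}x^2\rho_\infty(dx).
$$

Lemma 6.1 and regular variation give $\limsup_n\int(S_{\lceil n\delta\rceil}|f|/\hat a_n)^q\,d\mu_n\le C\delta^{1+(q-1)\beta}$ for $q=2,4$. Apply Lemma 7.1(a) to $f_+$ and $f_-$ and use stationarity. For every interval $I$ of length $\delta$,

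$$
\limsup_n\mathbb E\sup_{s,t\in I}|Z_n'(t)-Z_n'(s)|^4\le C\big(v(\eta)^2\delta^{2+2\beta}+\eta^2v(\eta)\delta^{1+3\beta}\big), \tag{7.4}
$$

where $C$ does not depend on $\delta$ or $\eta$.

*Step 3: the case $\beta>0$ or $\alpha=2$.* The process $Z_n''$ vanishes on $[0,L]$ unless $\varphi_A(s_j)\le nL$ for some $j$. Cover $[0,L]$ by $O(1/\delta)$ overlapping intervals of length $2\delta$. By (6.1), (7.3) and (7.4), for $\delta$ small enough given $\eta$ and $\varepsilon$,

$$
\limsup_nP\big(\omega(Z_n,\delta)>\varepsilon\big)\le C\varepsilon^{-4}\big(v(\eta)^2\delta^{1+2\beta}+\eta^2v(\eta)\delta^{3\beta}\big)+C\rho_\infty(|x|>\eta).
$$

If $\beta>0$, let $\delta\to0$ and then $\eta\to\infty$. If $\beta=0$ and $\alpha=2$, then $\rho_\infty=0$ and $v$ is constant, and we let $\delta\to0$ and then $\eta\to0$. In both cases (7.2) follows.

*Step 4: the case $\beta=0$ and $\alpha<2$.* Now $v(\eta)\to0$ as $\eta\to0$. By (7.4) with $I=[0,L]$, the term $Z_n'$ is uniformly negligible as $\eta\to0$. The first term in (7.3) is bounded and satisfies (7.2). It therefore suffices to verify the $M_1$ criterion for $Z_n''$ with $\eta$ fixed.

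Only the points with $\varphi_A(s_j)\le nL$ contribute. By (6.1), with probability close to one uniformly in $n$, all of them satisfy $|x_j|\le K$ for a large constant $K$. For the sum over the points with $|x_j|\le K$, a first moment estimate shows that the supremum norms are tight. The same estimate and Lemma 6.2 show that replacing $f$ by $\mu(f)\mathbf 1_A/\mu(A)$ changes $Z_n''$ by $o_P(1)$ in the supremum norm. After this replacement, each Poisson point contributes a monotone path.

Call a point active on an interval if its path is not constant there. The number of points active on a given interval of length $3\delta$ is Poisson, with mean at most $Cw_{\lceil3n\delta\rceil}(A)/b_n$. By (4.2) and the slow variation of $(a_n)$, this mean is at most $C\delta$ for large $n$.

Hence, outside an event of probability $O(\delta)$, no interval $[i\delta,(i+3)\delta]\cap[0,L]$ has two active points, and no point is active on $[0,\delta]$ or $[L-\delta,L]$. Outside that event $\omega'(Z_n'',\delta)=0$. This proves $M_1$ tightness.

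Finally, the largest jump of $Z_n''$ on $[0,L]$ is at most $C\hat a_n^{-1}\sum_j|x_j|\mathbf 1\{\varphi_A(s_j)\le nL\}$, which tends to zero in probability. By (7.3) and Step 1, the largest jump of $Z_n$ also tends to zero in probability. A $J_1$ limit would therefore be continuous, while an $\alpha$-stable Lévy motion with $\alpha<2$ is not. ∎

### Proof of Theorem 5.2

Theorem 5.1 with $p=2$ shows that (ii) implies (i). Together with the convergence of types theorem, it also gives the form of the limit.

Assume (i), with limit $Y$, and rescale $f$ so that $\mu(f)=1$. Put $d_n=c_n/\hat a_n$, and choose $\gamma_n$ so that

$$
\psi_n(\theta)=b_n\psi(\theta/d_n)-i\theta b_n\gamma_n/d_n
$$

has drift zero. Define $Z_n$ by (5.1), with $\gamma_n$ in place of $\gamma(b_n)$. Then (7.1) holds, and $Z_n$ differs from the left side of (1.1) by a deterministic function.

*Step 1: compactness.* Write $\xi_n=\xi_n^f(1)$. The Khintchine measures of $Z_n(1)$ converge weakly, since a shift does not affect them. Therefore

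$$
\sup_n\int\Phi_n(\xi_n)\,d\mu_n<\infty,\qquad\lim_{K\to\infty}\sup_n\int\rho_n\{x:|x\xi_n|>K\}\,d\mu_n=0 .
$$

We have $\int\xi_n\,d\mu_n=1$, while $\mu_n(\xi_n\ne0)$ and $\int\xi_n^2\,d\mu_n$ are bounded by (6.1). By the Cauchy–Schwarz inequality, there is $\eta\in(0,1)$ with $\mu_n(|\xi_n|\ge\eta)\ge\eta$ for all $n$. It follows that $\Phi_n(1)\le\eta^{-2}\Phi_n(\eta)$ is bounded, and that $\sup_n\rho_n(|x|>K)\to0$ as $K\to\infty$. Thus the Khintchine measures of $\psi_n$ are bounded and tight.

Consequently, every subsequence has a further subsequence along which (4.3) holds and $\psi_n\to\psi_*$, an exponent with drift zero. Call $(U,\psi_*)$ a *limit pair*. By Proposition 6.3(b) with $p=2$, for each limit pair there is a deterministic function $h$ such that

$$
\log\mathbb E\exp\Big\{i\sum_j\theta_j\big(Y(t_j)-h(t_j)\big)\Big\}=\int\psi_*\Big(\sum_j\theta_jy_j\Big)Q_{\mathbf t}(dy). \tag{7.5}
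$$

Since $Y$ is nondeterministic, $\psi_*\ne0$.

*Step 2: the exponent $\psi_*$ is unique and stable.* Let $(U,\psi_*)$ and $(U',\psi_*')$ be two limit pairs. By (7.5), for every $t$ the difference

$$
\int\psi_*(\theta y)\,Q_t(dy)-\int\psi_*'(\theta y)\,Q_t'(dy)
$$

is a purely imaginary linear function of $\theta$. Integrate against $e^{-t}dt$. By (6.5) with $\lambda=1$, there is a real constant $c$ such that

$$
\int_0^\infty e^{-y}(\psi_*-\psi_*')(\theta y)\,dy=ic\theta\qquad\text{for all }\theta .
$$

Uniqueness of Laplace transforms gives $(\psi_*-\psi_*')(y)=icy$. Both exponents have drift zero, so $\psi_*=\psi_*'$. Hence $\psi_n\to\psi_*$ along the full sequence.

For large $w$, let $n$ be the least integer with $b_n\ge w$, and set $d(w)=d_n$ and $\gamma(w)=\gamma_n$. Since $b_n\to\infty$ and $b_{n+1}/b_n\to1$, we obtain $\psi^{(w)}=(w/b_n)\psi_n\to\psi_*$. So $\psi_*$ is the exponent of a nondegenerate limit of normalized i.i.d. sums. It is therefore $\alpha$-stable for some $\alpha\in(0,2]$, and $M$ is attracted to it. Write $\operatorname{Re}\psi_*(\theta)=-\kappa|\theta|^\alpha$.

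*Step 3: the measure $U$ is unique.* By (7.5) and (6.5), every limit pair satisfies

$$
-\int_0^\infty\lambda e^{-\lambda t}\log\big|\mathbb Ee^{iY(t)}\big|\,dt=\kappa\,\Gamma(1+\alpha)\,\frac{u(\lambda)^{\alpha-1}}\lambda .
$$

If $\alpha\ne1$, this determines $u$ from the law of $Y$.

If $\alpha=1$, we use two-dimensional distributions. The measure $\widetilde Q_{s,t}$ has first moments $s$ and $t$. So for $\theta>0$, (7.5) gives

$$
\begin{aligned}
-\kappa^{-1}\log\big|\mathbb Ee^{iY(s)-i\theta(Y(s+t)-Y(s))}\big|&=\int|y_1-\theta y_2|\,d\widetilde Q_{s,t}\\
&=s+\theta t-2\int\min(y_1,\theta y_2)\,d\widetilde Q_{s,t}.
\end{aligned}
$$

Letting $\theta\to\infty$ in the last integral, we see that the law of $Y$ determines $\int y_1\mathbf 1\{y_2>0\}\,d\widetilde Q_{s,t}$. By (6.6), it determines $u$.

In both cases all the limits in (4.3) coincide, so $(a_n)$ is regularly varying with an exponent in $[0,1]$. ∎

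### Proof of Theorem 5.3

(a) Write $\xi_n=\xi_n^{|f|}(1)$. The integral in (5.3) equals $\int\Phi_n(\xi_n)\,d\mu_n$. We have $\Phi_n(u)\to\Phi_\infty(u)=\kappa\Gamma(1+\alpha)|u|^\alpha$ locally uniformly. By (6.7), the right side of (5.3) equals $\int\Phi_\infty(\mu(|f|)y)\,Q_1(dy)$.

If $f\ge0$, the two sides of (5.3), without the upper limit, are the total masses of the Khintchine measures of $Z_n(1)$ and of $\mu(f)Y_{\alpha,\beta}(1)$. This proves the necessity.

Now assume (5.3). By Proposition 6.3(a), the images of $\mu_n$ under $\xi_n$ converge vaguely on $(0,\infty)$. So (5.3) forces

$$
\lim_{K\to\infty}\limsup_n\int\Phi_n(\xi_n)\,\mathbf 1\{\xi_n\notin[1/K,K]\}\,d\mu_n=0. \tag{7.6}
$$

By Lemma 4.1(a), there are admissible sets $A_j$ such that $f_j=f\,\mathbf 1_{A_j\cap\{|f|\le j\}}\to f$ in $L^1$. Let $g_j=|f-f_j|$ and $\zeta_n=\xi_n^{g_j}(1)$, so that $\zeta_n\le\xi_n$. By Markov's inequality, for $\varepsilon>0$,

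$$
\int\Phi_n(\zeta_n)\,\mathbf 1\{1/K\le\xi_n\le K\}\,d\mu_n\le\Phi_n(\varepsilon)K\mu(|f|)+\Phi_n(K)\frac{\mu(g_j)}\varepsilon .
$$

Combine this with (7.6), and let $n\to\infty$, $j\to\infty$, $\varepsilon\to0$ and $K\to\infty$, in that order. We obtain $\lim_j\limsup_n\int\Phi_n(\zeta_n)\,d\mu_n=0$.

Apply Lemma 7.1(b) to $(f-f_j)_\pm$ and use stationarity. For all $L$ and $\varepsilon$,

$$
\lim_{j\to\infty}\limsup_nP\Big(\sup_{t\le L}|Z_n^f(t)-Z_n^{f_j}(t)|>\varepsilon\Big)=0 .
$$

Theorem 5.1 applies to each $f_j$, and $\mu(f_j)\to\mu(f)$. The claim follows from Theorem 3.2 of Billingsley (1999).

(b) Here $\Phi(u)=\kappa|u|$ and $c_n=n$, so both sides of (5.3) equal $\kappa\mu(|f|)$.

(c) We use a category argument, in the spirit of Volný (1990) for finite invariant measures. Let $s_n(B)=(\int(S_n\mathbf 1_B)^\alpha d\mu)^{1/\alpha}$. This is continuous in $B$, and nondecreasing in both $n$ and $B$.

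Suppose that statement (i) of Theorem 5.2 holds for $f=\mathbf 1_B$. Taking moduli of characteristic functions shows that $s_{\lfloor nt\rfloor}(B)/c_n$ has a finite limit for every $t$, and that the limit is positive for some $t=t_0$. Then $s_{\lfloor2nt_0\rfloor}(B)/s_{\lfloor nt_0\rfloor}(B)$ converges. By monotonicity, $\log s_n(B)/\log n$ converges.

Put $H^*=\max(1,1/\alpha)$. Since $\alpha\ne1$ and $0<\beta<1$, we have $H<H^*$. By Baire's theorem, it therefore suffices to show that the open families

$$
\begin{aligned}
\mathcal O_N&=\{B:\ s_n(B)<n^{H+1/N}\text{ for some }n\ge N\},\\
\mathcal O_N'&=\{B:\ s_n(B)>n^{H^*-1/N}\text{ for some }n\ge N\}
\end{aligned}
$$

are dense for every $N$. By (4.1) there are sets of arbitrarily small positive measure. So the admissible sets are dense, by Lemma 4.1(a). They belong to $\mathcal O_N$, because $s_n(B)^\alpha\sim Cn\hat a_n^{\,\alpha-1}$ by Proposition 6.3(b).

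For $\mathcal O_N'$ it is enough to find, for every $\varepsilon>0$ and every $n$, a set $D$ with

$$
\mu(D)\le2\varepsilon,\qquad s_n(D)^\alpha\ge\tfrac12\,\varepsilon\,n^{\max(\alpha,1)}. \tag{7.7}
$$

Indeed, $B\cup D$ then belongs to $\mathcal O_N'$ when $n$ is large.

Choose a set $J$ with $0<\mu(J)\le\varepsilon/(2n)$. By (4.1), the numbers $q_k=\mu(\varphi_J=k)$ are nonincreasing, are bounded by $\mu(J)$, and have an infinite sum.

If $\alpha>1$, take $D=\{\varphi_J\le m\}$, where $m$ is the least integer for which $\mu(D)\ge\varepsilon$. Then $\mu(D)\le2\varepsilon$. Moreover, $S_n\mathbf 1_D=n$ on $\{n<\varphi_J\le m\}$, a set of measure at least $\varepsilon-n\mu(J)\ge\varepsilon/2$.

If $\alpha<1$, take $D=\{\varphi_J\in\{n,2n,\ldots,mn\}\}$, again with the least $m$ for which $\mu(D)\ge\varepsilon$. Then $\mu(D)\le2\varepsilon$. Moreover, $S_n\mathbf 1_D\ge1$ on $\{n<\varphi_J\le(m+1)n\}$, a set of measure at least

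$$
n\sum_{i=2}^{m+1}q_{in}\ge n\big(\varepsilon-\mu(J)\big)\ge n\varepsilon/2 .
$$

In both cases (7.7) holds. ∎

## References

Aaronson, J. (1981). The asymptotic distributional behaviour of transformations preserving infinite measures. *J. Anal. Math.* **39** 203–234.

Aaronson, J. (1997). *An Introduction to Infinite Ergodic Theory*. Amer. Math. Soc., Providence, RI.

Aaronson, J. and Zweimüller, R. (2014). Limit theory for some positive stationary processes with infinite mean. *Ann. Inst. Henri Poincaré Probab. Stat.* **50** 256–284.

Bai, S., Owada, T. and Wang, Y. (2020). A functional non-central limit theorem for multiple-stable processes with long-range dependence. *Stochastic Process. Appl.* **130** 5768–5801.

Bai, S. and Tang, H. (2023). Joint sum-max limit for a class of long-range dependent processes with heavy tails. arXiv:2304.03319.

Billingsley, P. (1999). *Convergence of Probability Measures*, 2nd ed. Wiley, New York.

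Bingham, N. H. (1971). Limit theorems for occupation times of Markov processes. *Z. Wahrsch. Verw. Gebiete* **17** 1–22.

Darling, D. A. and Kac, M. (1957). On occupation times for Markoff processes. *Trans. Amer. Math. Soc.* **84** 444–458.

Garsia, A. M. (1965). A simple proof of E. Hopf's maximal ergodic theorem. *J. Math. Mech.* **14** 381–382.

Gnedenko, B. V. and Kolmogorov, A. N. (1954). *Limit Distributions for Sums of Independent Random Variables*. Addison-Wesley, Cambridge, MA.

Jung, P., Owada, T. and Samorodnitsky, G. (2017). Functional central limit theorem for a class of negatively dependent heavy-tailed stationary infinitely divisible processes generated by conservative flows. *Ann. Probab.* **45** 2087–2130.

Móricz, F. (1976). Moment inequalities and the strong laws of large numbers. *Z. Wahrsch. Verw. Gebiete* **35** 299–314.

Owada, T. and Samorodnitsky, G. (2015). Functional central limit theorem for heavy tailed stationary infinitely divisible processes generated by conservative flows. *Ann. Probab.* **43** 240–285.

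Pollard, D. (1990). *Empirical Processes: Theory and Applications*. IMS, Hayward, CA.

Rajput, B. S. and Rosiński, J. (1989). Spectral representations of infinitely divisible processes. *Probab. Theory Related Fields* **82** 451–487.

Samorodnitsky, G. (2016). *Stochastic Processes and Long Range Dependence*. Springer, Cham.

Volný, D. (1990). On limit theorems and category for dynamical systems. *Yokohama Math. J.* **38** 29–35.

Whitt, W. (2002). *Stochastic-Process Limits*. Springer, New York.
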